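# Quasi-classical and WKB levels as two-sided bounds in supersymmetric quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on power-like superpotentials led Inomata and Junker to conjecture that, for broken supersymmetry, the quasi-classical quantization rule overestimates every energy level while the WKB rule underestimates it. We prove both inequalities for $\Phi=gx^d$, for every even $d$, every level and every $\hbar$. For odd $d\ge3$, where supersymmetry is good, the quasi-classical rule is shown to overestimate every excited level. The proof combines an exact form of the quantization condition with a comparison of phases. An example shows that the conjecture fails for general superpotentials.

## 1 Introduction

Witten's model of supersymmetric (SUSY) quantum mechanics [1] consists of the partner Hamiltonians
$$\hat H_\pm=\tfrac12\left(\hat p^2+\Phi^2\pm\hbar\Phi'\right).$$
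Their eigenvalues $E_n$ can be approximated by the quasi-classical rule
$$\oint\sqrt{2E-\Phi^2}\,dx=2\pi\hbar\left(n+\tfrac12\pm\tfrac\Delta2\right),\tag{1}$$
where $\Delta$ is the Witten index, or by the WKB rule
$$\oint\sqrt{2E-\Phi^2\mp\hbar\Phi'}\,dx=2\pi\hbar\left(n+\tfrac12\right).\tag{2}$$
We call the resulting levels $E_n^{\rm qc}$ and $E_n^{\rm WKB}$. Rule (1) goes back to refs. [2, 3, 4]. Its stationary-phase derivation is reviewed by Junker, Matthiesen and Inomata [5].

Later work has concentrated on exactness. Rule (1) is exact for the conventional shape-invariant potentials [6], but not for all their extensions [7]. For other potentials there are formal corrections in $\hbar$ [8] and numerical comparisons [4, 9]. Rigorous treatments of Bohr–Sommerfeld rules, such as [10], are asymptotic and do not give the sign of the error at a given level.

Inomata and Junker [4] tested both rules on the even powers $\Phi=gx^d$, for which SUSY is broken. They reported strong indications that (1) always lies above the exact level and (2) always below it; the observation is repeated in [5]. We know of no proof for any $d$. The closest rigorous results of this one-sided kind that we know concern the zeros of Bessel functions [11]. Our result is the following.

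**Theorem.** *Let $\Phi=gx^d$ with $g>0$ and an integer $d\ge2$, and let $\hbar>0$.*

*(a) Every positive eigenvalue of $\hat H_\pm$ satisfies $E_n<E_n^{\rm qc}$.*

*(b) If $d$ is even, then*
$$E_n^{\rm WKB}<E_n<E_n^{\rm qc}\qquad\text{for all } n=0,1,2,\dots$$

Section 2 expresses the error of (1) as a phase. Section 3 derives an exact quantization condition for this phase. Parts (a) and (b) are proved in Sections 4 and 5, and Section 6 discusses their scope. The decimal numbers in the proofs are values of closed-form expressions, rounded in the safe direction when they serve as bounds.

## 2 The supersymmetric phase

By scaling $x$ we set $g=\hbar=1$. We write
$$E=\tfrac12k^2,\qquad \varepsilon=\frac1d,\qquad \alpha=1-\varepsilon,\qquad \psi=\frac{\pi\alpha}2,\qquad \gamma=\frac{\pi}{2d+2}.$$
The partner wave functions obey
$$u'=-\Phi u+kv,\qquad v'=\Phi v-ku.\tag{3}$$

Let $W=x^{d+1}/(d+1)$. Sibuya's theorem [12], applied to the two Schrödinger equations, gives a solution of (3), entire in $x$ and $k$, such that
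$$u=e^{-W}(1+o(1)),\qquad v=o(e^{-W})$$
as $x\to\infty$ in closed subsectors of $|\arg x|<3\gamma$. At $x=0$ the functions $u$ and $v/k$ are entire in $k^2$, of order at most $(d+1)/2d$.

For $k>0$ introduce the Prüfer angle $\theta=\arg(u+iv)$, with $\theta(\infty)=0$. It satisfies $\theta'=\Phi\sin2\theta-k$. By Sturm comparison, $\Theta(k):=\theta|_{x=0}$ increases strictly from $0$ to $\infty$.

The solution decaying at $-\infty$ is $(v,u)(-x)$ for even $d$ and $(u,-v)(-x)$ for odd $d$. Hence the positive levels are given by
$$\Theta(k)=\frac{N\pi}4,\qquad N\ge1,\quad N\equiv d+1 \pmod 2.\tag{4}$$
For even $d$ we have $N=2n+1$.

Put $y=\Phi/k$ and $\rho=k^{1+\varepsilon}/d$. One quarter of the integral in (1) equals
$$A=B\rho,\qquad B=\int_0^1y^{-\alpha}\sqrt{1-y^2}\,dy=\frac{\Gamma(\varepsilon/2)\Gamma(3/2)}{2\,\Gamma(3/2+\varepsilon/2)}.$$
With $\sqrt{1-t}=1-\sum_{j\ge1}e_jt^j$ we have $d-B=\sum e_jd/(2jd+1)$. This sum increases with $d$ towards $1-\log2$, and therefore
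$$B>d-0.31,\qquad B<d-\tfrac14\quad(d\ge3).\tag{5}$$

Rule (1) reads $A=N\pi/4$. Its error is thus measured by
$$\delta:=\Theta-A,$$
and part (a) follows if $\delta>0$ whenever $A=N\pi/4$.

In the variable $y$ the phase equation is
$$\frac{d\theta}{dy}=-\frac{R(y)}y\,(1-y\sin2\theta),\qquad R=\frac{k\Phi}{\Phi'}=\rho y^\varepsilon.\tag{6}$$
For $y\ge1$ the solution stays in the invariant region $0<\theta<\frac12\arcsin(1/y)$.

The case of constant $R=\rho$ corresponds to an exponential superpotential and is solvable. Here $u+iv\propto\sqrt y\,K_{1/2+i\rho}(\rho y)$. Subtracting the action $\rho\int_y^1\sqrt{1-t^2}\,dt/t$ from $\theta$ and letting $y\to0$ gives
$$\delta_\infty(\rho)=\arg\Gamma(\tfrac12+i\rho)-\rho\log\rho+\rho .$$

We estimate $\delta_\infty$ with Binet's formula in the form
$$\log\Gamma(z+\tfrac12)=z\log z-z+\tfrac12\log2\pi-2\int_0^\infty\frac{\arctan(t/z)}{e^{2\pi t}+1}\,dt .$$
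Letting $z\to i\rho$ yields
$$\delta_\infty=\int_0^\infty\log\left|\frac{\rho+t}{\rho-t}\right|\frac{dt}{e^{2\pi t}+1}\ \ge\ \rho\int_0^1\frac{2s\,ds}{e^{2\pi\rho s}+1}.$$
The last integral decreases with $\rho$ and exceeds $\frac2{\rho^2}\left(\frac1{48}-\int_\rho^\infty te^{-2\pi t}dt\right)$. Evaluating this at $\rho=\pi/4$, we find
$$\delta_\infty(\rho)\ge0.064\,\rho\qquad(\rho\le\pi/4).\tag{7}$$

Taking $z=1+i\rho$ instead, we obtain
$$\delta_\infty=f(\rho)+\int_0^\infty{\rm artanh}\Big(\frac{2\rho t}{1+\rho^2+t^2}\Big)\frac{dt}{e^{2\pi t}+1},$$
$$f(\rho):=\frac\rho2\log(1+\rho^{-2})+\arctan\rho-\arctan2\rho .$$
Since ${\rm artanh}\,x\le x/\sqrt{1-x^2}$, it follows that
$$\delta_\infty(\rho)\le f(\rho)+\frac{\rho}{24(1+\rho^2)}\qquad(\rho\le1).\tag{8}$$

## 3 Exact quantization condition

We start from a Wronskian relation of a type familiar from the work of Voros, Dorey and Tateo, and Suzuki [13]. Let $\omega=e^{2i\gamma}$. The pair $(v,-u)(\omega x;k/\omega)$ also solves (3). Evaluating its Wronskian with $(u,v)$ at infinity and at the origin gives
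$$u(k)u(k/\omega)+v(k)v(k/\omega)=1\qquad(x=0).\tag{9}$$

Put $P=u+iv$, $Q=u-iv$ and $\kappa=ik$. Then
$$P'=-\kappa P-\Phi Q,\qquad Q'=\kappa Q-\Phi P.$$
For ${\rm Re}\,\kappa>0$ the quantity $|P|^2-|Q|^2$ decreases to zero along the positive axis. Hence $r:=Q/P$ satisfies $|r|<1$. The equation $r'=2\kappa r-\Phi(1-r^2)$ then gives $|r|'\ge2\,{\rm Re}\,\kappa\,|r|-\Phi$, so that
$$|r|_{x=0}\le\frac{d!}{(2\,{\rm Re}\,\kappa)^{d+1}}.\tag{10}$$

Now let $\lambda=\varepsilon\kappa^{1+\varepsilon}$ lie in the right half-plane. Follow the ray $x^d=\kappa\tan t$, $0\le t<\pi/2$, and write
$$\binom PQ=\sqrt2\,e^{C\lambda-\Xi}\left[a\binom{\cos\frac t2}{\sin\frac t2}+b\binom{-\sin\frac t2}{\cos\frac t2}\right],$$
where
$$\Xi=\kappa\int_0^x\frac{dx}{\cos t},\qquad C=\int_0^\infty\eta^{-\alpha}\left(\sqrt{1+\eta^2}-\eta\right)d\eta=\frac B{\sin\psi}.$$
As $\Xi-W\to C\lambda$, we have $(a,b)\to(1,0)$ for $t\to\pi/2$. The system becomes
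$$\dot a=\frac b2,\qquad \dot b=-\frac a2+\frac{2\lambda}{w}\,b,\qquad w=\sin^\alpha t\,\cos^{3-\alpha}t.\tag{11}$$
We denote the value of $a$ at $t=0$ by $a(\lambda)$, so that $P|_{x=0}=\sqrt2\,e^{C\lambda}a(\lambda)$.

For $k>0$, let a subscript $j$ indicate the value at $x=0$ with $k$ replaced by $k\omega^{-j}$. Then
$$\lambda_j=\rho\,e^{i\psi-i(j-1)\pi/d},\qquad j=1,\dots,d,$$
all lie in the right half-plane, and ${\rm Im}\,C\lambda_1=A$.

Relation (9) says $P_jQ_{j+1}+Q_jP_{j+1}=2$. For $j=0$ it shows that $P_1e^{-i\Theta}(1+r_1e^{2i\Theta})$ is positive. By continuity from $k=0$ we arrive at the exact condition
$$\boxed{\ \Theta=A+\arg a_1+\arg\left(1+r_1e^{2i\Theta}\right).\ }\tag{12}$$
Since $|r_1|<1$, the function $\Theta-\arg(1+r_1e^{2i\Theta})$ increases strictly with $\Theta$. Consequently
$${\rm sgn}\left(\Theta-\tfrac{N\pi}4\right)={\rm sgn}\left(A+Z_N-\tfrac{N\pi}4\right),\qquad Z_N:=\arg a_1+\arg(1+i^Nr_1).\tag{13}$$

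**The term containing $r_1$.** For $1\le j\le d-1$, relation (9) gives
$$r_j+r_{j+1}=T_j:=\frac{\exp(-2iAe^{-ij\pi/d})}{a_ja_{j+1}}.$$
Put
$$X:=\frac12\sum_{j=1}^{d-1}|T_j|=\frac12\sum_{j=1}^{d-1}\frac{e^{-2A\sin(j\pi/d)}}{|a_ja_{j+1}|}.\tag{14}$$

We have $r_d=\overline{r_1}$. The alternating sum of the $T_j$ therefore equals $2\,{\rm Re}\,r_1$ for even $d$ and $2i\,{\rm Im}\,r_1$ for odd $d$. For the values of $N$ allowed in (4), this means $|{\rm Im}(i^Nr_1)|\le X$.

Stopping the alternating sum halfway and using $|T_j|=|T_{d-j}|$ gives $|r_1|\le X+|r_{\lceil d/2\rceil}|$. For the last term $|\arg\kappa|\le\gamma$, so (10) bounds it by
$$\beta:=0.77\,d!\,(2d\rho)^{-d}.$$
Thus, if $X+\beta<1$,
$$\left|\arg(1+i^Nr_1)\right|\le\frac X{1-X-\beta}.\tag{15}$$

**The amplitude $a(\lambda)$.** Define
$$m=\frac18\int_0^{\pi/2}w\,dt=\frac{\pi}{48B\cos\psi},\qquad \mu=\frac{w_{\max}}{2|\lambda|},\qquad w_{\max}^2=\frac{\alpha^\alpha(3-\alpha)^{3-\alpha}}{27}.$$
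We claim that
$$\left|\log a(\lambda)+\frac m\lambda\right|\le0.58\,\mu^2\qquad({\rm Re}\,\lambda>0,\ \mu\le0.3).\tag{16}$$

The proof is one step of Berry's adiabatic iteration [14], with the remainder bounded. Let $\tanh2h=\nu:=w/2\lambda$ and set
$$(a,b)=\hat a\,(\cosh h,\sinh h)+\hat b\,(\sinh h,\cosh h).$$
The function $h$ vanishes at both ends of the interval. With $Y=\hat b/\hat a$, eq. (11) becomes
$$\frac{d}{dt}\log\hat a=\tfrac12\tanh h-\dot hY,\qquad \dot Y=\frac Y{\sinh2h}-\dot h\,(1-Y^2).$$

Because ${\rm Re}\coth2h>0$ and $|\tanh h|<1$, we have ${\rm Re}\,(1/\sinh2h)>0$. Integrating backwards from $Y(\pi/2)=0$ gives $|Y|\le\tan\int_t^{\pi/2}|\dot h|$. As $w$ has a single maximum, $\int_0^{\pi/2}|\dot h|\le{\rm artanh}\,\mu$. Hence
$$\Big|\int\dot hY\,dt\Big|\le-\log\cos({\rm artanh}\,\mu)\le0.545\,\mu^2.$$
Moreover, $\tanh h-\nu/2=\frac\nu2\tanh^2h$ and $|\tanh h|\le0.512\,\mu$. Replacing $\tanh h$ by $\nu/2$ therefore changes $\log a$ by at most $0.104\,\mu^3$. This proves (16).

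In particular, the leading term of $\arg a_1$ is
$$\frac{m\sin\psi}\rho=\frac{c_d}A,\qquad c_d:=\frac\pi{48}\cot\frac\pi{2d}.$$
The quantity $w_{\max}$ is convex in $\varepsilon$, being a maximum of exponentials. At $\varepsilon=0,\frac18,\frac13,\frac12$ it is below $0.385$, $0.4044$, $0.452$, $0.509$, respectively.

A second estimate will be needed for small $d$. By (11), $|a|^2+|b|^2$ increases with $t$, so $|a(\lambda)|\le1$. Thus $-\log a$ is analytic with nonnegative real part in the right half-plane, and it is real for real $\lambda$. Herglotz's theorem and (16) give
$$-\log a(\lambda)=\int_0^\infty\frac{\lambda\,d\sigma(s)}{\lambda^2+s^2},\qquad \sigma\ge0,\quad\int d\sigma=m.$$
From this we obtain
$$\arg a_1\le\frac{c_d}{A}\,\frac1{4\cos\psi\,(1-\cos\psi)},\qquad -\log|a(\rho e^{i\phi})|\le\frac m{2\rho}\Big(\frac1{\cos\phi}+\cos\phi\Big).\tag{17}$$
The first bound uses $(1-z)^2+4z\cos^2\psi\ge4(1-z)\cos\psi\,(1-\cos\psi)$ with $z=s^2/\rho^2$. The second uses partial fractions and the fact that one of $|\lambda\pm is|$ is at least $\rho$.

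## 4 Quasi-classical levels as upper bounds

By the parity condition in (4), either $N\ge d+1$ or $N\le d-1$. We treat these cases in turn, always at $A=N\pi/4$.

**High levels.** Let $A\ge(d+1)\pi/4$. By (13) it suffices to show $Z_N>0$.

Suppose first that $d\ge3$. Convexity of $w_{\max}$ and (5) give $w_{\max}B\le0.385(d+\frac13)$. Hence $\mu\le0.246$, and also $m/\rho\le0.054$ and $\beta\le0.02$. By (16), $|a_ja_{j+1}|^{-1}\le1.2$.

For $j\le d/2$, the exponent $2A\sin(j\pi/d)$ is at least $\pi^2/2$ if $j=1$, at least $5\pi/2$ if $j=2$, and at least $\pi j$ in general. Therefore $X\le0.0093$, and the right side of (15) is below $0.01$.

The product of $A$ with either error bound, (15) or (16), decreases with $A$. Consequently
$$|AZ_N-c_d|\le0.0274\,\frac{(d+\frac13)^2}{d+1}+0.01\,\frac\pi4(d+1)\le0.036\,d .$$
Since $c_d/d\ge c_3/3>0.0377$, we have $Z_N>0$.

For $d=2$ and $A\ge3\pi/4$ one finds $\mu\le0.189$, $X\le0.0051$ and $\beta\le0.06$. This gives $|AZ_N-c_2|\le0.062$, whereas $c_2>0.065$.

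**Low levels.** If $N\le d-1$, then $\rho<\pi/4$ by (5). We prove that
$$\delta>0\quad\text{whenever $R$ in (6) is nondecreasing and }\rho=R(1)\le\pi/4.\tag{18}$$
This statement covers every log-concave $\Phi$ that increases from $0$ to $\infty$ on the half-line.

For $0\le y<1$ define an angle $\chi$ by
$$\cos\chi=\frac{\sin2\theta-y}{1-y\sin2\theta},\qquad \sin\chi=-\frac{\sqrt{1-y^2}\cos2\theta}{1-y\sin2\theta},\qquad \chi(1)=-\pi.$$
At fixed $y$ it increases with $\theta$, and $\chi(0)=2\Theta-\pi/2$. Equation (6) becomes
$$-\frac{d\chi}{dy}=\frac{2R}y\sqrt{1-y^2}-\frac{\sin\chi}{1-y^2}.\tag{19}$$
Integration gives
$$\delta=-\frac\pi4-\frac12\int_0^1\frac{\sin\chi}{1-y^2}\,dy.\tag{20}$$

Replacing $R$ by $\min(R,\rho)$ lowers $\theta$ and leaves $A$ unchanged, so we may assume $R\le\rho$. By (19) there is exactly one point $y_1$ at which $\chi=-\pi/2$. Let $\tilde\theta$ and $\tilde\chi$ belong to a constant $R=\tilde\rho$. By continuity and Sturm comparison, we can choose $\tilde\rho\in(0,\rho]$ such that $\tilde\theta(y_1)=\theta(y_1)$.

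The difference $\theta-\tilde\theta$ satisfies a linear equation with source $(\tilde\rho-R)(1-y\sin2\theta)/y$. As $y$ increases, this source can change sign only from $+$ to $-$. For $y\ge y_1$ both angles lie in $(0,\pi/4)$, so the integrating factor is bounded there. Multiplied by this factor, the difference first rises and then falls, and it vanishes at $y_1$ and at infinity. It follows that
$$\tilde\chi\le\chi\le-\frac\pi2\quad(y_1\le y<1),\qquad -\frac\pi2\le\chi\le\tilde\chi\quad(y\le y_1).$$

Let $y_2$ be the largest point at which $\tilde\chi=\pi/2$. Then $\sin\chi\le\sin\tilde\chi$ on $[y_2,1)$. Using $\sin\chi\le1$ below $y_2$, we obtain from (20)
$$\delta\ge\delta_\infty(\tilde\rho)-\Lambda,\qquad \Lambda:=\frac12\int_0^{y_2}\frac{1-\sin\tilde\chi}{1-y^2}\,dy.$$
Integration of (19) from $y_2$ to $1$ shows that
$$\delta_\infty(\tilde\rho)-\Lambda=\frac\pi2-\tau-\frac12{\rm artanh}\,y_2,\qquad \tau:=\tilde\rho\Big({\rm arcosh}\frac1{y_2}-\sqrt{1-y_2^2}\Big).\tag{21}$$

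Suppose that (21) is not positive. The passage of $\tilde\chi$ from $0$ to $\pi/2$ already requires $\tau\ge\pi/4$, by (19), so $y_2\le0.28$. In this range $\tau\le\tilde\rho\,(\log(2/y_2)-1+y_2^2/3)$. Thus any bound $y_2\le\bar y\le0.28$ implies
$$y_2\le\frac2e\exp\Big(\frac{\bar y^2}3-\frac{\pi-{\rm artanh}\,\bar y}{2\tilde\rho}\Big).$$
Taking $\bar y=0.28$ gives $y_2\le0.123$. Taking $\bar y=0.123$ then gives $y_2\le0.138\,\tilde\rho$.

For $y=y_2e^{-t}$, eq. (19) now yields $|\tilde\chi-\pi/2|\le1.7\,t$. Therefore
$$\Lambda\le\frac{y_2}{2(1-y_2^2)}\int_0^\infty e^{-t}\big[1-\cos\min(\pi,1.7t)\big]dt .$$
The integral equals $1.7^2(1+e^{-\pi/1.7})/(1+1.7^2)<0.861$, so $\Lambda\le0.061\,\tilde\rho$. By (7), expression (21) is then positive, a contradiction. This proves (18) and completes part (a).

## 5 WKB levels as lower bounds

From now on $d$ is even. For $k>0$ write the integral in (2) as $4(A+\Omega)$. It increases with the energy, so part (b) amounts to
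$$\delta<\Omega\quad\text{at every exact level.}$$

**A lower bound for $\Omega$.** The two half-lines give
$$2(A+\Omega)=\rho\sum_\pm\int_0^\infty y^{-\alpha}\left(1-y^2\pm y^\alpha/\rho\right)_+^{1/2}dy.$$
Hence
$$\Omega=\frac\rho4\int_0^{1/\rho}\big[T(-\xi)-T(\xi)\big]d\xi,\qquad T(\xi)=\int_0^{y_*}\frac{dy}{\sqrt{1-y^2-\xi y^\alpha}},$$
where $y_*$ is the turning point. Substituting $y=y_*s$ gives
$$T=\int_0^1\left[1-s^2+(y_*^{-2}-1)(1-s^\alpha)\right]^{-1/2}ds.$$
Thus $T$ decreases with $\xi$, and $\Omega$ decreases with $\rho$.

The radicand has no zero in the open first quadrant, because there $y^{-\alpha}-y^{2-\alpha}$ has negative imaginary part. Rotating the contour to $y=i\eta$ and taking real parts, we find
$$T(-\xi)-T(\xi)={\rm Im}\int_0^\infty\frac{(1-z)^{-1/2}-(1+z)^{-1/2}}{\sqrt{1+\eta^2}}\,d\eta,\qquad z=\frac{\xi\eta^\alpha e^{i\psi}}{1+\eta^2}.$$
The numerator is the average of $2zs/(1-z^2s^2)$ with respect to $ds/(\pi\sqrt{s(1-s)})$ on $(0,1)$. Furthermore,
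$${\rm Im}\frac{zs}{1-z^2s^2}\ge\sin\psi\,\frac{|z|s}{1+|z|^2s^2}.$$

The averages of $s$ and $s^3$ are $\frac12$ and $\frac5{16}$. The Cauchy–Schwarz inequality in $(\xi,\eta,s)$ therefore gives
$$\Omega\ge\frac{D\rho}{\rho^2+5J_3/(16J_1)},\qquad J_l=\int_0^{\pi/2}\sin^{l\alpha}t\,\cos^{2l-1-l\alpha}t\,dt,$$
where
$$D=\frac{J_1\sin\psi}8=\frac{3d}{d+1}\,\frac{c_d}B.$$

Both $J_l$ are log-convex in $\alpha$. The integral $J_1$ is symmetric about $\alpha=\frac12$, so $J_1$ and $D$ increase with $d$; at $d=4$, $J_1>0.88$. The integral $J_3$ equals $\frac2{15}$ at $\alpha=\frac23$ and at $\alpha=1$, and so is at most $\frac2{15}$ in between. We conclude that
$$\Omega\ge L(\rho,d):=\frac{D\rho}{\rho^2+1/21}\qquad(d\ge4).\tag{22}$$
For $d=2$ we have $J_1>0.847$ and $J_3\le\sqrt2/8$, and (22) holds with $1/15$ in place of $1/21$. The values needed below are:

| $d$ | 2 | 4 | 6 | 8 | 10 | 12 | 14 |
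|---|---|---|---|---|---|---|---|
| $B\approx$ | 1.7480 | 3.7235 | 5.7141 | 7.7092 | 9.7061 | 11.704 | 13.702 |
| $D>$ | 0.0748 | 0.1018 | 0.1099 | 0.1138 | 0.1161 | 0.1176 | 0.1186 |

**High levels.** We bound $Z_N$ by (14) and (15), using (17) for $d\le6$ and (16) for $d\ge8$. At $\rho=\rho_*$ the results are:

| $d$ | $\rho_*$ | $\arg a_1\le$ | $X\le$ | $Z_N\le$ | $L\ge$ |
|---|---|---|---|---|---|
| 2 | 1.30 | 0.035 | 0.006 | 0.042 | 0.055 |
| 4 | 0.59 | 0.0762 | 0.0616 | 0.145 | 0.151 |
| 6 | 0.66 | 0.085 | 0.031 | 0.118 | 0.150 |
| $\ge8$ | 0.68 | 0.116 | 0.025 | 0.142 | 0.151 |

In the last row we used (5) to obtain $c_d/A\le0.0638$, $m/\rho\le0.0642$ and $\mu\le0.2974$. There the exponents in (14), for $j\le d/2$, are at least $4$ if $j=1$, at least $7.39$ if $j=2$, and at least $2.6j$ in general.

The product of $\rho$ with the bound on $Z_N$ decreases with $\rho$, while $\rho L$ increases. At an exact level $\delta=Z_N$, so $\delta<\Omega$ for every level with $\rho\ge\rho_*$.

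The table also shows that $B\rho_*+Z_N<N\pi/4$ when $N\ge\max(3,d-1)$. By (13), all those levels have $\rho>\rho_*$. There remain the levels with $d\ge4$, $N\le d-3$ and $\rho<0.68$, and the ground state for $d=2$.

**Low levels.** We compare with the exponential superpotential by varying $\varepsilon$ over $[0,1/d]$ at fixed $\rho\le0.68$. In terms of $s=k(k^\varepsilon-x)$,
$$\frac{d\theta}{ds}=1-y\sin2\theta,\qquad y=\left(1-\varepsilon s/\rho\right)_+^{1/\varepsilon},\qquad \delta=\lim_{s\to\infty}\Big(\theta-\int_0^s\sqrt{1-y^2}\,ds\Big).$$
At $\varepsilon=0$ we have $y=y_0:=e^{-s/\rho}$ and $\delta=\delta_\infty$.

To justify differentiation, one may start from $\theta=0$ at a large negative $s$ and pass to the limit afterwards; the bounds below are uniform. Since $\partial_\varepsilon y\le0$, the derivative $\zeta=\partial_\varepsilon\theta$ obeys
$$\frac{d\zeta}{ds}=|\partial_\varepsilon y|\sin2\theta-2y\cos2\theta\;\zeta.\tag{23}$$

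For $s\le0$, the curve $\tan\theta=1/(2y)$ is an upper barrier, because $\rho\le2y^\alpha$. There we also have $|\partial_\varepsilon y|\le\frac12y\log^2y$. Comparing the two terms in (23) gives
$$\zeta(0)\le\sup_{y\ge1}\frac{\log^2y}{4y}\,\frac{4y^2+1}{4y^2-1}<0.14,$$
as is seen separately on $[1,2]$, $[2,4]$ and $[4,\infty)$.

Since $\theta(0)\le\arctan\frac12$, we have $\cos2\theta\ge0$ for $0\le s\le0.32$. Also, $\int_s^\infty y\le\rho\,y(s)\le\rho e^{-s/\rho}$ for $s\ge0$. Thus
$$\zeta(\infty)\le0.14\exp\left(2\rho e^{-0.32/\rho}\right)+\int_0^\infty|\partial_\varepsilon y|\,e^{2\rho y}ds.$$
Integrated over $\varepsilon$, the last term becomes
$$\int_0^\infty\frac{e^{2\rho y_0}-e^{2\rho y}}{2\rho}\,ds=\sum_{j\ge1}\frac{(2\rho)^{j-1}\rho}{j!\,j\,(jd+1)}\le\frac\rho{d+1}+\frac{\rho^2}{3d}.$$

Meanwhile the action increases by at least $\frac12\int_0^\infty(y_0^2-y^2)\,ds=\rho/(8d+4)$. Together with (8), this gives $\delta\le f(\rho)+G(\rho,d)$, where
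$$G=\frac\rho{24(1+\rho^2)}+\frac\rho{d+1}-\frac\rho{8d+4}+\frac{\rho^2}{3d}+\frac{0.14}d\exp\left(2\rho e^{-0.32/\rho}\right).$$
The function $G$ increases with $\rho$ and decreases with $d$.

The derivative $f'=\frac12\log(1+\rho^{-2})-2/(1+4\rho^2)$ decreases up to $\rho^2=\frac18$ and then increases to zero. From $f(0.17)<0.1444$ and $-0.007<f'(0.17)<0$ we obtain $f\le0.146$ everywhere.

Assume now that $\delta\ge\Omega$ at one of the remaining levels with $d\ge4$. Then $\delta\ge L(0.68,4)>0.135$, so that $B\rho\le(d-3)\pi/4-0.135$.

- If $d=4$, then $\rho\le0.18$. Hence $\delta\le0.146+G(0.18,4)<0.225$, whereas $\Omega\ge L(0.22,4)>0.233$.
- If $d\ge6$ and $\rho\le0.3$, then $\delta\le0.146+G(0.3,6)<0.229$, whereas $\Omega\ge L(0.3,6)>0.239$.
- If $d\ge6$ and $0.3\le\rho\le0.68$, then $f+G-L$ increases with $\rho$. Indeed, on $[0.3,0.5]$, $[0.5,0.6]$ and $[0.6,0.68]$, the function $-f'$ is at most $0.235$, $0.196$, $0.156$, while $-\partial_\rho L$ is at least $0.24$, $0.20$, $0.17$.

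In the third case it therefore suffices to check the largest admissible $\rho$:

| $d$ | 6 | 8 | 10 | 12 | $\ge14$ |
|---|---|---|---|---|---|
| $\rho\le$ | 0.39 | 0.50 | 0.56 | 0.60 | 0.68 |
| $f+G\le$ | 0.208 | 0.186 | 0.169 | 0.156 | 0.146 |
| $L\ge$ | 0.214 | 0.191 | 0.179 | 0.173 | 0.158 |

Each case contradicts $\delta\ge\Omega$.

**The ground state for $d=2$.** Here we use a sum rule of the kind introduced by Voros [13]. At $x=0$ expand
$$u=1-u_1k^2+u_2k^4-\cdots,\qquad v=v_1k-v_3k^3+\cdots.$$
From (3),
$$v_1=\int_0^\infty e^{-2W}dx=(3/2)^{1/3}\,\Gamma(4/3)<1.0223 .$$
Relation (9) gives $u_1=v_1^2$ and $u_2=v_1^4-v_1v_3$. Hence
$$u^2-v^2=1-3v_1^2k^2+3v_1^4k^4-\cdots.$$
This function of $k^2$ has order less than one, and its zeros are the numbers $2E_n$. Hadamard's factorization yields $\sum_n(2E_n)^{-2}=3v_1^4$, and so $2E_0>0.552$.

On the other hand, for $2E=s^{-2}-s^4/4$ we have
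$$2E-x^4-2x=(x_+-x)(x-x_-)\left(x^2-sx+\tfrac{s^2}2+\tfrac1s\right),$$
with $x_++x_-=-s$ and $(x_+-x_-)^2=4/s-s^2$. The square root of the last factor is convex in $x$. Jensen's inequality therefore gives
$$\int_{x_-}^{x_+}\sqrt{2E-x^4-2x}\,dx\ge\frac\pi8\Big(\frac4s-s^2\Big)\sqrt{\frac{5s^2}4+\frac1s}.$$
At $s=1.068$ the right side exceeds $4.003\,\pi/8>\pi/2$, while $2E<0.5515$. Thus $2E_0^{\rm WKB}<0.5515<2E_0$. This completes the proof of part (b).

## 6 Scope of the bounds

The same formulas locate the exact level inside the interval. For fixed even $d$, eqs. (15) and (16) give $\delta=c_d/A+O(A^{-2})$ at the exact levels. The contour integral of Section 5 gives $\rho\,\Omega\to D$ by dominated convergence. Since $A$ is a power of $E$,
$$\lim_{n\to\infty}\frac{E_n^{\rm qc}-E_n}{E_n^{\rm qc}-E_n^{\rm WKB}}=\frac{d+1}{3d}.$$
This limit could also be obtained formally from second-order corrections such as those of [8]. It shows that the arithmetic mean of the two approximations is the asymptotically best weighted mean only for $d=2$.

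Broken SUSY alone does not imply the upper bound. Take $\Phi=M+x^4$ with $M\to\infty$. For any fixed $\eta\in(0,1)$,
$$2\hat H_\pm-M^2\ge\hat p^2+2M(1-\eta)x^4-O(M^{-3}).$$
The lowest eigenvalue of $\hat p^2+x^4$ is $1.0603\ldots$ [15], so
$$\liminf_{M\to\infty}\frac{2E_0-M^2}{(2M)^{1/3}}\ge1.06 .$$
Scaling $x$ in (1) shows that the same ratio for $E_0^{\rm qc}$ tends to the Bohr–Sommerfeld value of the quartic oscillator, $0.867\ldots$. Hence $E_0^{\rm qc}<E_0$ for large $M$.

The conjecture of [4] is therefore false in its unrestricted form, and true for the whole power-like family on which it was based. We have not determined the largest class of superpotentials for which it holds.
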